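# Supercuspidal support and blocks for modulo $\ell$ representations of metaplectic covers of $\mathrm{GL}_r(F)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $k$ be an algebraically closed field of characteristic $\ell\neq p$. Consider a central extension of $\mathrm{GL}_r(F)$ by a finite group of order prime to $p$. We prove that the supercuspidal support of an irreducible genuine $k$-representation of this group, or of any of its Levi subgroups, is unique up to conjugation. We also prove that the blocks of the category of genuine $k$-representations are indexed by the inertial classes of supercuspidal pairs.

## 1. Introduction

Let $F$ be a non-archimedean local field of residual characteristic $p$, and $k$ an algebraically closed field of characteristic $\ell>0$, $\ell\neq p$. A cuspidal $k$-representation of a $p$-adic group may be a subquotient of a parabolically induced representation. One therefore has to replace cuspidal support by supercuspidal support, and to ask whether the latter is well defined.

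The answer is yes for $\mathrm{GL}_r(F)$ [V2], for its inner forms [MS2], and for $\mathrm{SL}_r(F)$ [Cu]. It is no for $\mathrm{Sp}_8$, over finite fields [Du] and over $p$-adic fields [Da]. For $\mathrm{GL}_r(F)$ and its inner forms, uniqueness leads to a block decomposition [V2, SS, He].

This article treats both questions for metaplectic covers of $\mathrm{GL}_r(F)$. Over $\mathbb C$, the irreducible representations of the Kazhdan–Patterson covers are classified in [KLZ], and simple types for tame covers are constructed in [Zo]. We have not found either question answered in the literature for $k$-representations. The usual arguments do not apply as they stand, because Whittaker models are not unique and the blocks of a Levi subgroup need not commute.

By a *tame cover* we mean a topological central extension of $\mathrm{GL}_r(F)$ by a finite group of order prime to $p$. This includes all Brylinski–Deligne covers of degree prime to $p$, in particular those of Kazhdan–Patterson and of Savin. Let $\widetilde G$ be the preimage in a tame cover of a Levi subgroup $G$ of $\mathrm{GL}_r(F)$.

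**Theorem A.** *The supercuspidal support of an irreducible genuine $k$-representation of $\widetilde G$ is a single $\widetilde G$-conjugacy class.*

**Theorem B.** *For an inertial class $\Omega$ of supercuspidal pairs, let $\mathrm{Rep}_\Omega$ be the category of genuine $k$-representations all of whose irreducible subquotients have supercuspidal support in $\Omega$. The category of genuine $k$-representations of $\widetilde G$ is the product of the $\mathrm{Rep}_\Omega$, and each $\mathrm{Rep}_\Omega$ is indecomposable.*

There is no condition on $r$, on the depth, or on $\ell\ne p$. Covers of degree divisible by $p$ are not treated.

Section 2 reduces Theorem A to cuspidal representations. Section 3 concerns finite general linear groups, where Whittaker models are still unique. As in [He] and [Cu], we use projective covers that come from the Gelfand–Graev module. We show that the image of such a cover in the relevant induced lattice is saturated.

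In Section 4 we first transfer the type theory we need from $G$ to $\widetilde G$. As in [SS] and [Zo], pro-$p$ subgroups make this possible. We then use the saturation property to show that elements of the Bernstein centre in characteristic $0$ act integrally on a suitable projective representation. Their eigenvalues modulo $\ell$ determine the supercuspidal support.

## 2. Cuspidal and supercuspidal representations

**Basic notation.** Let $\mu$ be the kernel of the cover, and write $\widetilde H$ for the preimage of a subgroup $H$. Fix a character $\epsilon:\mu\to k^\times$. A representation is *genuine* if $\mu$ acts by $\epsilon$. Dividing by $\ker\epsilon$, we may assume that $n=|\mu|$ is prime to $p\ell$. All representations are smooth, and those of covers are genuine unless stated otherwise.

Let $O$ be the ring of integers of a finite extension of the fraction field of the Witt vectors of $k$, enlarged when necessary. Let $\varpi$ be a uniformizer of $O$, and $\overline{\mathcal K}$ an algebraic closure of its fraction field. We lift $\epsilon$ to $O^\times$.

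Tameness is used through two facts.

**(C1)** Every pro-$p$ subgroup of $G$ has a unique lift to $\widetilde G$, by the Schur–Zassenhaus theorem. Hence so does the unipotent radical of a parabolic subgroup. These lifts respect inclusions and conjugation, and we identify the groups with their lifts.

**(C2)** For every compact open subgroup $C\subset G$, the character $\epsilon$ extends to a character of $\widetilde C$ of order prime to $p\ell$. Indeed, it suffices to treat $\mathrm{GL}_r(\mathfrak o_F)$. By (C1) the cover of this group is inflated from $\mathrm{GL}_r(\mathbb F_q)$, whose Schur multiplier is a $p$-group. Such an extension of $\epsilon$ is trivial on all pro-$p$ subgroups.

For a parabolic subgroup $P=MN$, let $i_P$ and $r_P$ denote normalised induction and restriction between $\widetilde M$ and $\widetilde G$. We use their standard properties: exactness, transitivity, Frobenius reciprocity, preservation of finite generation by $r_P$, the geometric lemma, and admissibility of irreducible representations. See [BZ] and [V1, Ch. II]. The proofs apply unchanged to finite central extensions; compare [KS].

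**Definition 2.1.** An irreducible $k$-representation $\pi$ of $\widetilde G$ is *cuspidal* if $r_P\pi=0$ for all $P\neq G$. It is *supercuspidal* if it is not a subquotient of any $i_P\tau$ with $P\ne G$ and $\tau$ irreducible.

A pair $(M,\tau)$, with $\tau$ a supercuspidal representation of $\widetilde M$, belongs to the *supercuspidal support* of $\pi$ if $\pi$ is a subquotient of $i_P\tau$ for some $P$ with Levi factor $M$. Two pairs are *inertially equivalent* if they are conjugate up to an unramified twist.

The supercuspidal support is non-empty, by induction on the rank.

**Reduction to the cuspidal case.** Let $\pi$ be irreducible. Choose a parabolic subgroup $Q$, with Levi factor $L$, minimal such that $r_Q\pi\neq0$. Choose an irreducible quotient $\pi_L$ of $r_Q\pi$. Then $\pi_L$ is cuspidal and $\pi$ embeds in $i_Q\pi_L$.

**Lemma 2.2.** *Let $Y$ be a $k$-representation of $\widetilde M$ whose proper Jacquet modules vanish. If $\pi$ is a subquotient of $i_PY$, then $\pi_L$ is a subquotient of a representation of $\widetilde L$ parabolically induced from a $\widetilde G$-conjugate of $Y$.*

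*Proof.* The representation $\pi_L$ is a subquotient of $r_Qi_PY$. In the filtration given by the geometric lemma, the only non-zero terms are induced from conjugates of $Y$. ∎

So it is enough to prove Theorem A for cuspidal representations, for all $G$.

## 3. $k$-representations of finite general linear groups

Let $\mathcal G$ be a product of general linear groups over finite fields of characteristic $p$. Let $\mathcal U$ be the upper unitriangular subgroup and $\psi$ a non-degenerate character of $\mathcal U$. A module is *generic* if it contains $\psi$.

For a block diagonal Levi subgroup $\mathcal M$, let $\mathcal N_{\mathcal M}$ be the unipotent radical of the *lower* block triangular parabolic subgroup. Let $\mathsf R$ denote Harish-Chandra induction from this parabolic subgroup.

### 3.1 Known results

The following facts are in [Ja], [V1, III.2], [SS, §1] and [Ze].

**(F1)** The supercuspidal support of a simple $k\mathcal G$-module is unique up to conjugation. All composition factors of an indecomposable projective module have the same supercuspidal support.

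**(F2)** A cuspidal simple module is generic, and its supercuspidal support $(\mathcal M,\rho)$ is *homogeneous*. This means that, within each factor of $\mathcal G$, the blocks of $\mathcal M$ have equal size and carry isomorphic modules. In particular, $(\mathcal M,\rho)$ is the only block diagonal pair in its conjugacy class.

**(F3)** A supercuspidal module $\rho$ is the reduction of a cuspidal $O$-lattice $\hat\rho$, whose Green parameter has order prime to $\ell$. This lift commutes with twisting by characters of order prime to $p\ell$.

**(F4)** In characteristic $0$, an irreducible representation contains $\psi$ at most once, and $\mathsf R\hat\rho$ contains $\psi$ exactly once. Let $\mathrm{St}$ be the generic constituent of $\mathsf R\hat\rho\otimes\overline{\mathcal K}$. If $(\mathcal M,\rho)$ is homogeneous and $\mathcal L$ is block diagonal, then $\mathrm{St}^{\mathcal N_{\mathcal L}}$ is zero unless $\mathcal L\supset\mathcal M$, in which case it is irreducible.

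### 3.2 Projective modules

For trivial $\rho$, the next lemma is close to known results on the Steinberg lattice of $\mathrm{GL}_m(\mathbb F_q)$; see [Ge].

**Lemma 3.1.** *Let $\sigma$ be a cuspidal simple $k\mathcal G$-module, with supercuspidal support $(\mathcal M,\rho)$ and $O\mathcal G$-projective cover $\Gamma$. Then $\mathrm{Hom}(\Gamma,\mathsf R\hat\rho)$ is free of rank one. If $\gamma$ is a generator and $S$ is its image, then $\mathsf R\hat\rho/S$ is $O$-torsion-free.*

*Proof.* The Gelfand–Graev module $\mathrm{Ind}_{\mathcal U}^{\mathcal G}\psi$ is a direct sum of projective covers of generic simple modules, and $\Gamma$ is one of them. The $\psi$-eigenspace of $\mathsf R\hat\rho$ has rank one. It is generated by a function $f_0$ supported on $\mathcal M\mathcal N_{\mathcal M}\mathcal U$, such that $f_0(1)$ generates the Whittaker line of $\hat\rho$.

Hence $\sigma$ is the only generic composition factor of $\mathsf R\rho$, and it occurs once. This gives the first assertion, and shows that $S=O\mathcal G\cdot f_0$.

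Put $S'=\mathsf R\hat\rho\cap\mathrm{St}$. It contains $S$, and we must show that $S=S'$. Otherwise $S'/S$ has a simple quotient $Y$.

Choose $\mathcal L$ minimal with $Y^{\mathcal N_{\mathcal L}}\neq0$. The composition factors of this $\mathcal L$-module are cuspidal, hence generic. Thus $eY\neq0$, where $e$ is the product of the idempotent of $\mathcal N_{\mathcal L}$ and that of $\psi|_{\mathcal U\cap\mathcal L}$.

By (F4), $\mathcal L\supset\mathcal M$ and $eS'$ has rank one. Since $\mathcal N_{\mathcal L}\subset\mathcal N_{\mathcal M}$, we have $(ef_0)(1)=f_0(1)$. So $ef_0$ is not divisible by $\varpi$, and it generates $eS'$. Therefore $e(S'/S)=0$, a contradiction. ∎

## 4. $k$-representations of tame covers

### 4.1 Types for the linear group

Everything in this subsection is quoted and concerns $G$, not $\widetilde G$. We describe one factor $\mathrm{GL}_r(F)$; for general $G$, take products.

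Let $\theta$ be a maximal simple character [BK1], with groups $H^1\subset J^1\subset J$, field $E$ and hereditary order $\mathfrak A$. Depth zero is included, with $E=F$ and $\theta$ trivial. Identify the centraliser of $E$ with $\mathrm{GL}_m(E)$, in such a way that $J=\mathrm{GL}_m(\mathfrak o_E)J^1$. Then $\mathcal G=J/J^1$ is $\mathrm{GL}_m$ over the residue field of $E$.

Let $\eta$ be the unique irreducible representation of $J^1$ containing $\theta$, and $\kappa$ a $\beta$-extension of $\eta$ to $J$. Put $\Lambda=\varpi_E^{\mathbb Z}$ and $\mathbf J=\Lambda J$, and extend $\kappa$ to $\mathbf J$. We choose these representations with finite image. They may then be regarded over $\mathbb C$, over $O$ and over $k$ [MS1, §2].

A composition of $m$ defines a block diagonal Levi subgroup $M$, a lower block triangular parabolic subgroup $P=MN$, and an opposite radical $N^-$. We call these *adapted*. Let $\mathcal M\subset\mathcal G$ be the corresponding Levi subgroup. We write $e_K$ and $e_\theta$ for the idempotents of a pro-$p$ group $K$ and of $\theta$.

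**(T1)** [MS1, §5.3; SS, §5] The groups $H^1$ and $J^1$ have Iwahori decompositions with respect to $(M,P)$, and $\theta$ is trivial on $H^1\cap N$ and $H^1\cap N^-$. The group $J\cap P=(J\cap M)(J\cap N)$ maps onto $\mathcal M\mathcal N_{\mathcal M}$.

The restriction $\theta_M$ of $\theta$ is a maximal simple character of $M$, with groups $J_M^1=J^1\cap M$ and $J_M=J\cap M$. On $\kappa^{J^1\cap N}$, the group $J\cap N$ acts trivially and $J_M$ acts by a $\beta$-extension $\kappa_M$. Blocks of equal size carry isomorphic factors of $\kappa_M$. The restriction of $\kappa$ to $J^1(J\cap P)$ is induced from the representation $\kappa^{J^1\cap N}$ of $J_P=H^1(J\cap P)$.

**(T2)** [SZ, §5; SS, Theorem 5.6 and §6] Let $P=MN$ be any parabolic subgroup, and $\tau$ an irreducible complex representation of $M$. If $P$ is not conjugate to an adapted subgroup, then $i_P\tau$ does not contain $\eta$. If $P$ is adapted, the $\eta$-isotypic vectors of $i_P\tau$ are supported on $PJ$.

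**(T3)** [MS1, §5.4] Let $V$ be an irreducible $k$-representation of $G$, and let $M$ be adapted. Then the projection $V\to V_N$ is injective on $e_\theta e_{J\cap N}V$. The same holds for $N^-$.

**(T4)** [BK1, (5.3.2); MS1] Let $Y$ be a $\mathcal G$-module with no non-zero vector fixed by the unipotent radical of a proper parabolic subgroup. For $g\notin\mathbf J$,
$$\mathrm{Hom}_{J^1\cap gJg^{-1}}\big(\eta,{}^g(\kappa\otimes Y)\big)=0.$$

**(T5)** [BK2; SZ, §6; SS, §6; Ch, §4] To each complex Bernstein component of $G$ one attaches a parabolic subgroup $Q=LN$, a maximal simple character of $L$, and groups
$$J_*=(J_*\cap N^-)J_L(J_*\cap N)\supset J^1_*=(J_*\cap N^-)J^1_L(J_*\cap N).$$
The group $J^1_*$ is pro-$p$ and normal in $J_*$. The $\beta$-extension $\kappa_L$ extends to a representation $\kappa_*$ of $J_*$ that is trivial on both unipotent factors. Its restriction $\eta_*$ to $J^1_*$ is intertwined only by elements of $J_*LJ_*$.

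The products $\delta_1\times\dots\times\delta_s$ of essentially square-integrable representations in this component fall into finitely many classes, according to the multiset of inertial classes of the $\delta_j$. There is a family of irreducible representations $\sigma$ of $J_*/J^1_*$, indexed by these classes, such that the $\kappa_*\otimes\sigma$ occur only in this component and their multiplicities in the products form a unitriangular matrix.

### 4.2 Types and parabolic induction on the cover

Extend $\epsilon$ to $\widetilde J$ by (C2). For representations over $k$ or over $O$, put
$$\mathsf K(V)=\mathrm{Hom}_{J^1}(\kappa\otimes\epsilon,V),\qquad \mathsf I(Y)=\mathrm{ind}_{\widetilde J}^{\widetilde G}(\kappa\otimes\epsilon\otimes Y).$$
These are exact functors between genuine representations of $\widetilde G$ and $\mathcal G$-modules, and $\mathsf I$ is left adjoint to $\mathsf K$. In particular, $\mathsf I$ preserves projectives.

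For adapted $M$, define $\mathsf K_M$ and $\mathsf I_M$ using $\kappa_M$ and the restriction of $\epsilon$. Define $\mathsf K_*$ and $\mathsf I_*$ in the same way from $(J_*,\kappa_*)$.

**Lemma 4.1.** *Let $X$ be a representation of $\widetilde M$. If $P$ is not conjugate to an adapted subgroup, then $\mathsf K(i_PX)=0$. If $P$ is adapted, then $\mathsf K(i_PX)\cong\mathsf R\,\mathsf K_M(X)$, naturally in $X$.*

*Proof.* Apply Mackey's formula. By (C1), a double coset $PgJ^1$ can contribute only if $\eta$ has non-zero coinvariants under $J^1\cap g^{-1}Ng$. This condition does not depend on the coefficients, since $J^1$ is pro-$p$.

Suppose it holds. After conjugation by $g$, the complex coinvariants form a representation of a compact open subgroup of $M$. Some irreducible complex representation $\tau$ of $M$ contains one of its constituents. Then $PgJ^1$ contributes to $\mathrm{Hom}_{J^1}(\eta,i_P\tau)$. By (T2), $P$ is conjugate to an adapted subgroup, and $g\in PJ$ if $P$ is adapted.

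The functions supported on $\widetilde P\widetilde J$ form $\mathrm{Ind}_{\widetilde J\cap\widetilde P}^{\widetilde J}X$. By Frobenius reciprocity and (T1), the functor $\mathsf K$ takes this representation to $\mathsf R\,\mathsf K_M(X)$. ∎

**Lemma 4.2.** *Let $V$ be any $k$-representation of $\widetilde G$ on which $\mu$ acts by a character.*

1. *If $P=MN$ is adapted, then $V\to V_N$ is injective on $e_\theta e_{J\cap N}V$.*
2. *With $Q=LN$ as in (T5), the map $V\to V_N$ is injective on the $\eta_*$-isotypic part of $V$.*

*Proof.* (1) By transitivity of Jacquet modules we may assume that $P$ is maximal. Put
$$e^+=e_\theta e_{J\cap N},\qquad e^-=e_\theta e_{J\cap N^-},$$
and let $z$ be a lift of $\mathrm{diag}(1,\varpi_E)\in M$. It normalises $\theta_M$. By [BK1, (3.1.13)],
$$z(J\cap N)z^{-1}\subset H^1,\qquad z^{-1}(J\cap N^-)z\subset H^1 .$$

Consider the maps
$$\alpha=e^-z:\ e^+V\to e^-V,\qquad \beta=e^+:\ e^-V\to e^+V.$$
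For $v\in e^+V$, the vector $zv$ is fixed by $J\cap N^-$ and is a $\theta_M$-eigenvector. Hence $\beta\alpha(v)=e_{J\cap N}zv$. By induction,
$$(\beta\alpha)^a v=e_{J\cap N}z^av=z^ae_{z^{-a}(J\cap N)z^a}v .$$
The groups $z^{-a}(J\cap N)z^a$ exhaust $N$. So the assertion for $V$ is equivalent to the injectivity of $\beta\alpha$. In the same way, the assertion for $N^-$ is equivalent to the injectivity of $\beta'\alpha'$, where $\alpha'=e^+z^{-1}$ on $e^-V$ and $\beta'=e^-$ on $e^+V$.

First let $V$ be an irreducible representation of the linear group $G$. By (T3), $\beta\alpha$ and $\beta'\alpha'$ are injective. Since $e^\pm V$ are finite-dimensional, all four maps are bijective. Thus
$$\alpha'\alpha=e^+(z^{-1}e^-z)e^+\quad\text{and}\quad\beta'\beta=e^-e^+e^-$$
are invertible on $e^+V$ and $e^-V$ respectively.

Both operators are products of idempotents of characters of pro-$p$ subgroups of the compact group $C=\mathfrak A^\times$. For $z^{-1}e^-z$ this follows from the inclusions above, because $\varpi_E$ generates the radical of $\mathfrak A$.

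Every simple smooth $kC$-module occurs in an irreducible representation of $G$. So the two operators are invertible on $e^\pm Y$ for every simple smooth $kC$-module $Y$, and then for every smooth $kC$-module $Y$.

Now let $V$ be as in the statement. By (C2), twisting by a character turns $V|_{\widetilde C}$ into a representation of $C$, without changing the action of pro-$p$ subgroups. Hence $\alpha$ and $\beta$ are injective for $V$.

(2) Let $e$ be the idempotent of $\eta_*$. The Iwahori decomposition gives $N\cap J_*LJ_*=J_*\cap N$. By (T5) and (C1), we have $exe=0$ for all $x\in N\smallsetminus J_*$. So for every compact subgroup $N'$ of $N$ containing $J_*\cap N$,
$$e\,e_{N'}\,e=[N':J_*\cap N]^{-1}e .$$
Thus $e_{N'}$ is injective on $eV$. ∎

The next lemma is the injective half of a known property of covering pairs; compare [Bl].

**Lemma 4.3.**

1. *Let $P=MN$ be adapted and let $Y$ be a finite-dimensional $k\mathcal M$-module. Let $\Phi_Y:\mathsf I(\mathsf RY)\to i_P\mathsf I_M(Y)$ be the map adjoint to $\mathsf RY\to\mathsf R\,\mathsf K_M\mathsf I_M(Y)=\mathsf K(i_P\mathsf I_MY)$. Then $\Phi_Y$ is injective.*
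2. *For every finite-dimensional $k[J_*/J^1_*]$-module $Y$, the representation $\mathsf I_*(Y)$ embeds in $i_Q\mathsf I_L(Y)$.*

*Proof.* (1) By (T1), $\mathsf I(\mathsf RY)=\mathrm{ind}_{\widetilde J_P}^{\widetilde G}\lambda$, where $\lambda=\kappa^{J^1\cap N}\otimes\epsilon\otimes Y$. For $f$ in this space, put
$$\Phi'(f)(g)(m)=\delta_P(m)^{-1/2}\int_Nf(xmg)\,dx\qquad(g\in\widetilde G,\ m\in\widetilde M).$$
This defines a $\widetilde G$-map to $i_P\mathsf I_M(Y)$.

Both $\Phi'$ and $\Phi_Y$ send the canonical copy of $\lambda$ to $\eta$-isotypic functions that are supported on $\widetilde PJ^1$ and fixed by $J^1\cap N$. By the proof of Lemma 4.1, such a function is determined by its value at $1$. For both maps, this value is given by the canonical inclusion $\lambda\to\mathsf I_M(Y)$, up to a unit. So the two maps agree up to a unit.

Let $\widetilde G$ act by left translation on its compactly supported, locally constant genuine functions. The $N$-coinvariants of this representation are given by integration over $N$. Each coordinate of $f$ is fixed by $J\cap N$ and is an eigenvector for the maximal simple character $\theta^{-1}$. By Lemma 4.2(1), $\Phi'(f)=0$ implies $f=0$.

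(2) Use the same integral, together with Lemma 4.2(2) for the contragredient of $\eta_*$, which has the same intertwining. ∎

Over $\mathbb C$, Zou shows that cuspidal representations of covers contain simple types by adapting the linear proof [Zo]. We deduce what we need from the statement (T5), by means of Brauer characters.

**Lemma 4.4.** *Every irreducible $k$-representation $\pi$ of $\widetilde G$ contains some $\eta_*$. If $\pi$ is cuspidal, it contains a maximal simple character, and for every such character all composition factors of $\mathsf K(\pi)$ are cuspidal.*

*Proof.* Identify the roots of unity of $p$-power order in $k$ and in $\mathbb C$. For each open pro-$p$ subgroup $K$ of $G$, the restriction $\pi|_K$ lifts uniquely to an admissible complex representation. By (C1), the characters of these lifts glue to a distribution on the union $G_{\rm tu}$ of all such $K$, and this distribution is invariant under $G$-conjugation.

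The set $G_{\rm tu}$ is open and closed, being defined by congruences on characteristic polynomials. Extending by zero gives an invariant distribution $D$ on $G$, with $D(e_K)=\dim\pi^K$.

Fix $K$ with $\pi^K\neq0$. The products of essentially square-integrable representations span the Grothendieck group of complex representations of $G$. The dimension of their $K$-fixed vectors depends only on the class described in (T5), and it is zero outside finitely many components. So there are finitely many $\lambda_i$ of the form $\kappa_*\otimes\sigma$, and integers $c_i$, such that
$$\dim V^K=\sum_ic_i\dim\mathrm{Hom}(\lambda_i,V)$$
for all irreducible complex representations $V$ of $G$.

By Kazhdan's density theorem [Ka, Theorem B], the function $e_K-\sum_i c_ie_{\lambda_i}/\dim\lambda_i$ is a sum of commutators. It is therefore killed by $D$. Hence $D(e_{\lambda_i})\neq0$ for some $i$.

Let $(J_*,\eta_*)$ be the data of this $\lambda_i$. A coset $xJ_*^1\subset J_*$ either misses $G_{\rm tu}$ or lies in an open pro-$p$ subgroup. The restriction of $e_{\lambda_i}$ to such a coset is unchanged by convolution with the idempotent of $\eta_*$. If $\pi$ did not contain $\eta_*$, all these restrictions would be killed by $D$. So $\pi$ contains $\eta_*$.

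Suppose that $\pi$ is cuspidal. Lemma 4.2(2) forces $L=G$, so $\pi$ contains a maximal simple character. For any such character and any adapted $M\ne G$, Lemma 4.2(1) gives
$$\kappa^{J^1\cap N}\otimes\mathsf K(\pi)^{\mathcal N_{\mathcal M}}=e_\theta e_{J\cap N}\pi=0. \qquad ∎$$

### 4.3 First description of the supercuspidal support

Let $M$ be a Levi subgroup equipped with a maximal simple character, and let $\rho$ be a supercuspidal $k\mathcal M$-module. Put
$$X=\mathsf I_M(\hat\rho),\qquad X_k=X/\varpi X=\mathsf I_M(\rho),\qquad \mathcal A=\mathrm{End}_{\widetilde M}(X),$$
and let $\mathfrak z$ be the centre of $\mathcal A$.

**Lemma 4.5.**

1. *The $O$-algebra $\mathfrak z$ is finitely generated, $\mathcal A$ is finite over $\mathfrak z$, and $\mathrm{End}(X_k)=\mathcal A\otimes k$ is a domain.*
2. *Every irreducible subquotient $\tau$ of $X_k$ is a quotient of $X_k$ and is supercuspidal. These $\tau$ form one orbit under unramified twists. Both $\mathsf K_M(X_k)$ and $\mathsf K_M(\tau)$ are direct sums of twists of $\rho$ by characters.*
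3. *The algebra $\mathfrak z$ acts on $\mathrm{Hom}(X,\tau)$ by a character $\chi_\tau:\mathfrak z\to k$, which determines $\tau$. For every ideal $\mathfrak a$ of $\mathfrak z$ with $\mathfrak z/\mathfrak a$ of finite length, $X_k/\mathfrak aX_k$ has finite length.*
4. *The representation $X\otimes\overline{\mathcal K}$ is a progenerator of a cuspidal Bernstein component of $\widetilde M$.*

*Proof.* The group $\mathcal E=\widetilde{\mathbf J}_M/J_M^1$ is a central extension of $\Lambda\times\mathcal M$ by $\mu$, where $\Lambda$ is now a lattice with one generator for each block. For a genuine $\mathcal E$-module $Y$ whose restriction to $\widetilde{\mathcal M}$ is a sum of cuspidal modules, put
$$\mathsf C(Y)=\mathrm{ind}_{\widetilde{\mathbf J}_M}^{\widetilde M}(\kappa_M\otimes Y).$$

The Mackey terms for restriction to $J^1_M$ involve only pro-$p$ groups. So (T4) shows that the $\eta_M$-isotypic part of $\mathsf C(Y)$ is $\kappa_M\otimes Y$. Over a field, a non-zero subrepresentation of $\mathsf C(Y)$ maps non-trivially to $\kappa_M\otimes Y$ by evaluation at $1$, so it contains $\eta_M$. It follows that $\mathsf C$ is fully faithful and that, over a field, it induces a bijection on subobjects.

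We have $X=\mathsf C\big(\mathrm{ind}_{\widetilde{\mathcal M}}^{\mathcal E}(\epsilon\otimes\hat\rho)\big)$. A lift of $y\in\Lambda$ conjugates $\epsilon\otimes\hat\rho$ to its twist by a commutator character of $\mathcal M$, of order dividing $n$. By (F3), $\rho$ and $\hat\rho$ have the same stabiliser $\Lambda_\rho\supset n\Lambda$. Hence $\mathcal A=\bigoplus_{y\in\Lambda_\rho}Ob_y$ is a twisted group algebra of a lattice, and $\mathrm{End}(X_k)=\mathcal A\otimes k$.

The $n$-th powers of lifts of elements of $\Lambda$ are central in $\mathcal E$. So the commutators of the $b_y$ are $n$-th roots of unity. Since $\ell\nmid n$, the commutator pairing has the same radical $\Lambda_0$ over $O$ and over $k$. Thus $\mathfrak z=\bigoplus_{y\in\Lambda_0}Ob_y$.

By the Stone–von Neumann theorem, the simple $\mathcal A\otimes k$-modules are determined by their central characters, and they are twists of each other by characters of $\Lambda_\rho$. These characters extend to unramified characters of $M$. Clifford theory for $\widetilde{\mathcal M}\subset\mathcal E$ now gives (1), (2) and (3), except for supercuspidality. That follows from Lemma 4.1, because $\rho$ is not a subquotient of a properly induced module.

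The same argument applies over $\overline{\mathcal K}$. There $X\otimes\overline{\mathcal K}$ is finitely generated and projective. Its irreducible quotients form one unramified orbit, and they are cuspidal because they are irreducible and induced from an open subgroup that is compact modulo the centre. This proves (4). ∎

Now fix a maximal simple character $\theta$ of $G$ and a cuspidal simple $k\mathcal G$-module $\sigma$. Let $(\mathcal M,\rho)$, $\Gamma$, $\gamma$ and $S$ be as in Lemma 3.1. Let $P=MN$ be the corresponding adapted subgroup, and define $X$, $\mathcal A$ and $\mathfrak z$ as above.

By (F2), the group $W=N_G(M)/M$ is represented by block permutation matrices in $J$. By (T1) and (F2), their lifts fix the class of $\kappa_M\otimes\epsilon\otimes\hat\rho$. So $W$ acts on $\mathfrak z$, compatibly with its action on the characters $\chi_\tau$. Put
$$\Pi=\mathsf I(\Gamma),\qquad V=i_PX,\qquad V_k=i_PX_k .$$
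The representation $\Pi$ is projective. Let $\iota:\Pi\to V$ be the map adjoint to
$$\Gamma\xrightarrow{\ \gamma\ }\mathsf R\hat\rho\subset\mathsf R\,\mathsf K_M(X)=\mathsf K(V),$$
and let $V_1$ be its image.

**Proposition 4.6.**

1. *We have $V_1\cong\mathsf I(S)$, and $V_{1,k}=V_1/\varpi V_1$ embeds in $V_k$.*
2. *For $\varphi\in\mathfrak z^W$, the endomorphism $i_P(\varphi)$ of $V$ preserves $V_1$. There is $h_\varphi\in\mathrm{End}(\Pi)$ with $\iota\circ h_\varphi=i_P(\varphi)\circ\iota$.*
3. *Let $Y$ be $X_k$ or an irreducible quotient $\tau$ of $X_k$. Every map $\Pi\to i_PY$ has the form $i_P(a)\circ\iota$, with $a\in\mathrm{Hom}(X,Y)$. In particular, $h_\varphi$ acts on $\mathrm{Hom}(\Pi,i_P\tau)$ by the scalar $\chi_\tau(\varphi)$.*

*Proof.* (1) The map $\iota$ factors through the surjection $\Pi\to\mathsf I(S)$. Modulo $\varpi$, the map $\mathsf I(S)\to V$ is the composite
$$\mathsf I(S/\varpi S)\to\mathsf I(\mathsf R\rho)\xrightarrow{\ \Phi_\rho\ }V_k .$$
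The first arrow is injective by Lemma 3.1, and the second by Lemma 4.3. Since $\mathsf I(S)$ is $O$-free and $V$ is torsion-free, $\mathsf I(S)\to V$ is injective and its cokernel is torsion-free.

(2) By Lemma 4.5(4), $\varphi$ is a $W$-invariant element of the centre of a cuspidal Bernstein component of $\widetilde M$ over $\overline{\mathcal K}$. By Bernstein's theorem, some element of the Bernstein centre of $\widetilde G$ acts on $V\otimes\overline{\mathcal K}$ as $i_P(\varphi)$. This is [BD, 2.13], which also holds for finite central extensions; see [FP].

So $i_P(\varphi)$ preserves the subrepresentation $V_1\otimes\overline{\mathcal K}$. It also preserves $V$, and $V\cap(V_1\otimes\overline{\mathcal K})=V_1$ by the proof of (1). Hence it preserves $V_1$. The projectivity of $\Pi$ gives $h_\varphi$.

(3) By Lemma 4.1, $\mathrm{Hom}(\Pi,i_PY)=\mathrm{Hom}(\Gamma,\mathsf R\,\mathsf K_M(Y))$. By Lemma 4.5, $\mathsf K_M(Y)$ is a direct sum of supercuspidal modules. By (F1) and (F2), only the summands isomorphic to $\rho$ contribute. Each of them contributes one line, spanned by the reduction of $\gamma$. Since $\mathrm{Hom}(\rho,\mathsf K_MY)=\mathrm{Hom}(X,Y)$, this proves the first assertion. Finally,
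$$i_P(a)\circ\iota\circ h_\varphi=i_P(a\circ\varphi)\circ\iota=\chi_\tau(\varphi)\,i_P(a)\circ\iota. \qquad ∎$$

The next step passes from a family of induced representations to one of its members. For linear groups, a general result of this kind is proved in [Da].

**Proposition 4.7.** *Let $\pi$ be an irreducible $k$-representation of $\widetilde G$ with $\sigma\subset\mathsf K(\pi)$. Then $\pi$ is a subquotient of $i_P\tau$ for some irreducible quotient $\tau$ of $X_k$.*

*Proof.* The module $\sigma$ is a quotient of $S$. So $\mathrm{Hom}(V_{1,k},\pi)=\mathrm{Hom}(S,\mathsf K\pi)$ is non-zero, and it is finite-dimensional. The commutative algebra $\mathfrak z^W$ acts on it by Proposition 4.6. Choose an eigenvector $u:V_{1,k}\to\pi$. It kills $\mathfrak mV_{1,k}$ for some maximal ideal $\mathfrak m$ of $\mathfrak z^W$ containing $\varpi$.

By Proposition 4.6(3) and Lemma 4.5(1), $H=\mathrm{Hom}(\Pi,V_k)$ is a finite module over the noetherian ring $\mathfrak z^W$. Let $H_1=\mathrm{Hom}(\Pi,V_{1,k})$. By the Artin–Rees lemma, $H_1\cap\mathfrak m^aH\subset\mathfrak mH_1$ for some $a$. Since $\Pi$ is projective,
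$$H_1\cap\mathfrak m^aH=\mathrm{Hom}(\Pi,V_{1,k}\cap\mathfrak m^aV_k).$$

Suppose that $u$ is non-zero on $V_{1,k}\cap\mathfrak m^aV_k$. Then it maps this representation onto $\pi$, and so it maps $H_1\cap\mathfrak m^aH$ onto $\mathrm{Hom}(\Pi,\pi)\neq0$. This is impossible, because $u$ kills $\mathfrak mH_1$.

Hence $\pi$ is a subquotient of $V_k/\mathfrak m^aV_k=i_P(X_k/\mathfrak m^aX_k)$. We conclude by Lemma 4.5(2) and (3). ∎

**Corollary 4.8.** *If $\pi$ is supercuspidal, then $\mathsf K(\pi)$ is a direct sum of supercuspidal modules, for every maximal simple character.*

*Proof.* Suppose that $\mathsf K(\pi)\ne0$, and take a simple submodule $\sigma$. It is cuspidal by Lemma 4.4. Proposition 4.7 forces $M=G$, so $\sigma$ is supercuspidal and $\pi$ is a quotient of $X_k$. Apply Lemma 4.5(2). ∎

### 4.4 Uniqueness of the supercuspidal support

*Proof of Theorem A.* By Lemma 2.2 we may assume that $\pi$ is cuspidal. By Lemma 4.4 there are a maximal simple character $\theta$ and a cuspidal simple submodule $\sigma$ of $\mathsf K(\pi)$. Keep the notation of Proposition 4.6.

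Suppose that $\pi$ is a subquotient of $i_{P'}\tau$, where $\tau$ is a supercuspidal representation of $\widetilde M'$. Then $\mathsf K(i_{P'}\tau)\neq0$. By Lemma 4.1, after conjugation, $P'$ is adapted and $\sigma$ is a composition factor of $\mathsf R\,\mathsf K_{M'}(\tau)$.

By Corollary 4.8, applied to $\widetilde M'$, the module $\mathsf K_{M'}(\tau)$ is a direct sum of supercuspidal modules. By (F1) and (F2), we get $P'=P$ and $\rho\subset\mathsf K_M(\tau)$. So $\tau$ is a quotient of $X_k$.

For $\varphi\in\mathfrak z^W$, the operator $h_\varphi$ acts on $\mathrm{Hom}(\Pi,i_P\tau)$ by $\chi_\tau(\varphi)$. It therefore acts by the same scalar on the non-zero subquotient $\mathrm{Hom}(\Pi,\pi)$. Hence the restriction of $\chi_\tau$ to $\mathfrak z^W$ depends only on $\pi$.

Two characters $\mathfrak z\to k$ with the same restriction to $\mathfrak z^W$ are $W$-conjugate. By Lemma 4.5(3), $\tau$ is determined up to conjugation by $W$. ∎

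### 4.5 Blocks

**Lemma 4.9.** *Let $X_k=\mathsf I_M(\rho)$ be as in Lemma 4.5, with $M$ and $\rho$ arbitrary. For every $P$ with Levi factor $M$, all irreducible subquotients of $i_PX_k$ have their supercuspidal support in the inertial class of the irreducible quotients of $X_k$.*

*Proof.* The proper Jacquet modules of $X_k$ vanish. Otherwise, $X_k$ being finitely generated, it would map non-trivially to a representation properly induced from an irreducible one. An irreducible quotient of the image would then fail to be supercuspidal.

By Lemma 2.2 and Theorem A, we may therefore assume that the given subquotient $\pi$ is cuspidal. Choose a maximal simple character $\theta'$ in $\pi$, with functors $\mathsf K'$ and $\mathsf I'$. Choose a simple submodule $\sigma\subset\mathsf K'(\pi)$, with supercuspidal support $(\mathcal M_1,\rho_1)$. By Proposition 4.7, $\pi$ has supercuspidal support $(M_1,\tau_1)$, where $\tau_1$ is a quotient of $\mathsf I'_{M_1}(\rho_1)$.

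By Lemma 4.1 we may assume that $P$ is adapted to $\theta'$. Then $\sigma$ occurs in $\mathsf R\rho'$ for some simple subquotient $\rho'$ of $\mathsf K'_M(X_k)$. If $\Gamma'$ is the projective cover of $\rho'$, there is a non-zero map $\mathsf I'_M(\Gamma')\to X_k$. Let $\tau$ be an irreducible quotient of its image. It is a subquotient of $X_k$, and $\rho'$ occurs in $\mathsf K'_M(\tau)$.

By Corollary 4.8, $\rho'$ is supercuspidal and is a submodule of $\mathsf K'_M(\tau)$. By (F1) and (F2), we get $M=M_1$ and $\rho'\cong\rho_1$. So $\tau$ and $\tau_1$ are both quotients of $\mathsf I'_M(\rho_1)$, and they differ by an unramified twist. ∎

*Proof of Theorem B.* **The decomposition.** Let $\pi$ be irreducible. By Lemma 4.4, some $\mathsf K_*(\pi)$ has a simple submodule $\sigma$. Let $\Gamma_k$ be the projective cover of $\sigma$ over $k$. Then $\Pi_\pi=\mathsf I_*(\Gamma_k)$ is projective and maps onto $\pi$.

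Let $(\mathcal M,\rho)$ be the supercuspidal support of $\sigma$. By (F1), $\Pi_\pi$ has a finite filtration whose graded pieces are subquotients of $\mathsf I_*(\mathsf R\rho)$. By the two parts of Lemma 4.3, this last representation embeds in $i_P\mathsf I_M(\rho)$ for some parabolic subgroup $P$ of $G$. By Lemma 4.9, $\Pi_\pi$ lies in a single $\mathrm{Rep}_\Omega$.

For any genuine representation $V$, let $V_\Omega$ be the sum of the images of all maps to $V$ from those $\Pi_\pi$ that lie in $\mathrm{Rep}_\Omega$. Then $V_\Omega$ lies in $\mathrm{Rep}_\Omega$. By Theorem A, the sum of the $V_\Omega$ is direct, and there are no non-zero maps between different $\mathrm{Rep}_\Omega$.

By projectivity, no $\Pi_\pi$ maps non-trivially to $V/\bigoplus_\Omega V_\Omega$. So this quotient has no irreducible subquotient, and it is zero.

**Indecomposability.** By Lemma 4.4 and Corollary 4.8, the class $\Omega$ comes from the quotients of some $X_k=\mathsf I_M(\rho)$. Each $i_PX_k$ lies in $\mathrm{Rep}_\Omega$. Each irreducible object of $\mathrm{Rep}_\Omega$ is a subquotient of $i_PX_k$ for some $P$ with Levi factor $M$. So it suffices to show that a central idempotent $e$ of the category acts on all the $i_PX_k$ by the same scalar.

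For each block of $M$, take the $n$-th power of a lift of the scalar $\varpi_F$ in that block. These elements generate a lattice $Z$ which is central in $\widetilde M$. The group $N_G(M)/M$ acts faithfully on $Z$, and $X_k$ is free over $k[Z]$.

Let $P$ and $P'$ have Levi factor $M$. The lattice $Z$ acts on $r_{P'}i_PX_k$ in two ways: as a subgroup of $\widetilde M$, and through its action on $X_k$. By the geometric lemma, this representation has a filtration with graded pieces ${}^wX_k$, for $w\in N_G(M)/M$. On the piece ${}^wX_k$, the two actions differ by $w$.

For each $w\ne1$, choose $z_w\in Z$ not fixed by $w$, and form the element of $k[Z]\otimes k[Z]$ that expresses this relation for $z_w$. The product $u$ of these elements kills every piece with $w\neq1$. On the piece $X_k$ it acts by a non-zero element of $k[Z]$, hence injectively.

A high power of $u$ therefore induces a non-zero map $r_{P'}i_PX_k\to X_k$. By Frobenius reciprocity, $\mathrm{Hom}(i_PX_k,i_{P'}X_k)\neq0$.

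Now take $P'=P$. The map $r_Pi_PX_k\to X_k$ that corresponds to $e$ commutes with $u$. So it factors through the canonical quotient $X_k$, and $e$ acts as $i_P(e')$ for an idempotent $e'$ of $\mathrm{End}(X_k)$. This ring is a domain, so $e'$ is $0$ or $1$. Since $\mathrm{Hom}(i_PX_k,i_{P'}X_k)\ne0$, the value does not depend on $P$. ∎
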